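\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\ii}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\perim}{perim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Optimal Planar Frames from Summation by Parts]
{Optimal Planar Frames for Phase Retrieval from Summation by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

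\begin{abstract}
This paper gives a short, self-contained proof of the theorems of Xu, Xu and
Zhang on the frames of $m$ vectors in $\R^2$ that minimize the condition number
of phase retrieval. Their proof turns frames into convex polygons and relies on
Reinhardt's work on the isodiametric problem and on the geometry of Reuleaux
polygons. We express the condition number of an arbitrary planar frame through
the squares of its vectors, viewed as complex numbers, and then sum by parts
once. This yields the lower bound together with all frames that attain it, and
no convex geometry is needed. We also recover the correspondence with optimal
polygons, and show that optimal frames in $\R^2$ are tight for every $m\ge3$.
This is the planar case of a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Let $m\ge3$, and let $\A\in\R^{m\times2}$ be a nonzero matrix with rows
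$a_1,\dots,a_m$. In phase retrieval one observes
\[
 \Phi_{\A}(x):=\big(|\ip{a_1}{x}|,\dots,|\ip{a_m}{x}|\big)
\]
and wants to find $x\in\R^2$ up to sign. Errors are therefore measured by
$\dist(x,y):=\min\{\|x-y\|_2,\|x+y\|_2\}$. Let $L_{\A}$ be the largest constant
and $U_{\A}$ the smallest constant for which
\[
 L_{\A}\dist(x,y)\le\|\Phi_{\A}(x)-\Phi_{\A}(y)\|_2\le U_{\A}\dist(x,y)
 \qquad\text{for all }x,y\in\R^2 .
\]
The \emph{condition number} of $\A$ is
$\beta_{\A}:=U_{\A}/L_{\A}\in[1,+\infty]$. We call $\A$, or the frame formed by
its rows, \emph{optimal} if no $m\times2$ matrix has a smaller condition number.
We call it \emph{tight} if $\sum_j\ip{a_j}{x}^2$ is constant on the unit circle.
Reordering the rows, changing their signs, and applying a common scaling,
rotation or reflection do not change $\beta_{\A}$. Uniqueness is always
understood up to these operations.

Xia, Xu and Xu \cite{XXX} proved that
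\begin{equation}\label{eq:gamma}
 \beta_{\A}\ge\gamma_m:=\Big(1-\frac1{\sigma_m}\Big)^{-1/2},
 \qquad\text{where}\quad \sigma_m:=m\sin\frac{\pi}{2m}.
\end{equation}
They showed that for odd $m$ this bound is attained by the \emph{harmonic frame}
$\E_m$, whose rows are $(\cos\frac{j\pi}{m},\sin\frac{j\pi}{m})$ for
$0\le j<m$, and they conjectured that $\E_m$ is also optimal for even $m$.
Xu, Xu and Zhang \cite{XXZ} refuted the conjecture. They also found all optimal
frames when $m$ has an odd factor, by which we mean an odd divisor greater
than~$1$.

\subsection{Our contribution}
We give a simpler proof of the two main results of \cite{XXZ}. The first concerns
the minimal value of the condition number.

\begin{theorem}[{\cite[Theorem 1.1]{XXZ}}]\label{th:min}
Let $m\ge3$.
\begin{enumerate}
\item[\rm(i)] If $m$ has an odd factor, then
 $\min_{\A\in\R^{m\times2}}\beta_{\A}=\gamma_m$.
\item[\rm(ii)] If $m$ is a power of $2$, then
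 $\min_{\A\in\R^{m\times2}}\beta_{\A}>\gamma_m$.
\item[\rm(iii)] The frame $\E_m$ is optimal exactly when $m$ is odd. It is the
 only optimal frame exactly when $m$ is an odd prime.
\end{enumerate}
\end{theorem}

The second result lists the optimal frames in terms of the sign vectors
$\eps\in\{\pm1\}^m$ that solve
\begin{equation}\label{eq:signs}
 \sum_{j=1}^m\eps_j\zeta^j=0,\qquad\text{where}\quad\zeta:=e^{\ii\pi/m}.
\end{equation}

\begin{definition}
Put $\mathcal T:=\{t(\cos\phi,\sin\phi):t\ge0,\ 0<\phi\le\pi\}$. For
$1\le j\le m$, let $\nu_j:=(\cos\frac{j\pi}{2m},\sin\frac{j\pi}{2m})$, and let
$\nu_j^\perp$ be $\nu_j$ turned counterclockwise through $\pi/2$. For
$\eps\in\{\pm1\}^m$, set
\[
 \mathcal A_\eps:=\{\nu_j:\eps_j=1\}\cup\{\nu_j^\perp:\eps_j=-1\}
 \subset\mathcal T .
\]
\end{definition}

Any frame can be moved into $\mathcal T$ by changing the signs of its vectors.

\begin{theorem}[{\cite[Theorem 1.2]{XXZ}}]\label{th:struct}
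Suppose that $m\ge3$ has an odd factor.
\begin{enumerate}
\item[\rm(i)] Every optimal frame is tight, and its vectors have equal norms.
\item[\rm(ii)] The frame $\mathcal A_\eps$ is optimal for every solution $\eps$
 of \eqref{eq:signs}.
\item[\rm(iii)] Every optimal frame in $\mathcal T$ is a scaled and rotated copy
 of $\mathcal A_\eps$ for some solution $\eps$ of \eqref{eq:signs}.
\end{enumerate}
\end{theorem}

\begin{remark}
The proofs in \cite{XXZ} reduce to tight frames, apply the orthogonality theorem
of \cite{AAFG}, and pass to convex polygons by Minkowski's existence theorem.
They then quote the estimate behind \eqref{eq:gamma} and Reinhardt's theorems
\cite{Rei} on polygons of maximal perimeter, and they compute the edge directions
of a polygon inscribed in a Reuleaux polygon. None of these steps occurs in our
proofs of Theorems \ref{th:min} and \ref{th:struct}. We use a formula for
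$\beta_{\A}$ that holds whether or not $\A$ is tight (Lemma \ref{le:formula}),
and the single estimate \eqref{eq:abel}. The equality case of these two steps
gives tightness, equal norms and the directions of the vectors. From outside we
need only the Cauchy--Schwarz inequality, the strict concavity of the sine, and
the irreducibility of two cyclotomic polynomials.
\end{remark}

\begin{remark}
The three lemmas below are known in substance, and we prove each of them in full.
Lemma \ref{le:formula} is the planar form of formulas in \cite{BCMN,BW}, written
with the diagram vectors of \cite{HKLW}, which are also the starting point of
\cite{XXZ}. Lemma \ref{le:signs} goes back to Reinhardt \cite{Rei}; see also
\cite{Mos}. The inequality of Lemma \ref{le:abel} is implicit in \cite{XXX}, and
for unit vectors it is in \cite{AN}. Ambrus and Grundbacher \cite{AG} prove it,
with its equality case, by comparing the perimeter and the circumradius of a
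zonogon. Zonogons are applied to Reinhardt's problem in \cite{MP,GL}, and
\eqref{eq:abel} is an algebraic counterpart of the use of Cauchy's perimeter
formula in \cite{GL}. Summation by parts makes the zonogon and its convexity
unnecessary. This device is a discrete version of the integration by parts with
which Chakerian \cite{Cha} bounds the length of a closed curve in a ball.
\end{remark}

Polygons can be brought back afterwards. For a convex polygon $P$, put
$r(P):=\diam(P)/\perim(P)$, and call a convex $m$-gon \emph{optimal} if it
minimizes $r$ among convex $m$-gons. In the next statement the rows of $\A$ are
squared as complex numbers.

\begin{theorem}\label{th:polygon}
Let $m\ge3$ be arbitrary. Every optimal frame in $\R^2$ is tight. A matrix $\A$
is optimal if and only if $a_1^2,\dots,a_m^2$ are, in some order, the edge
vectors of an optimal convex $m$-gon $P$. In that case $P$ is strictly convex and
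$\beta_{\A}=(1-2r(P))^{-1/2}$.
\end{theorem}

For tight frames this is \cite[Theorem 3.1]{XXZ}. The first assertion is the
planar case of \cite[Conjecture 1.2]{XXZ}, and it appears to be new when $m$ is a
power of $2$. Theorem \ref{th:polygon} plays no part in the proofs of Theorems
\ref{th:min} and \ref{th:struct}.

\section{Preliminaries}

\subsection{Notation}
We identify $\R^2$ with $\C$, so that $\ip xy=\operatorname{Re}(x\bar y)$ and
$\|x\|_2=|x|$. Write $[m]:=\{1,\dots,m\}$. Given $\A$, put $z_j:=a_j^2$, and for
$I\subset[m]$ put $z_I:=\sum_{j\in I}z_j$ and $I^c:=[m]\setminus I$. Every
nonzero list $z_1,\dots,z_m\in\C$ comes from some $\A$, by taking square roots.
Define
\begin{align*}
 S&:=\sum_{j=1}^m|z_j|, & D&:=\max_{I\subset[m]}\big(|z_I|+|z_{I^c}|\big),\\
 T&:=\Big|\sum_{j=1}^m z_j\Big|, & R&:=\max_{I\subset[m]}|z_I-z_{I^c}|.
\end{align*}
Thus $R$ is the greatest length of a signed sum $\pm z_1\pm\dots\pm z_m$. The
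triangle inequality gives $R\le D\le S$. If $T=0$, then $z_{I^c}=-z_I$, and so
$D=R=2\max_I|z_I|$. Since $(\sin t)/t$ decreases on $(0,\pi/2]$, the sequence
$\sigma_m$ is strictly increasing. In particular $\sigma_m\ge\sigma_3=3/2$.

\subsection{A formula for the condition number}

\begin{lemma}\label{le:formula}
We have $2U_{\A}^2=S+T$ and $2L_{\A}^2=S-D$, so that
\begin{equation}\label{eq:formula}
 \beta_{\A}^{-2}=\frac{S-D}{S+T}.
\end{equation}
Moreover, $\A$ is tight if and only if $T=0$.
\end{lemma}

\begin{proof}
Put $Q_I(u):=\sum_{j\in I}\ip{a_j}{u}^2$. The identity
$2(\operatorname{Re}w)^2=|w|^2+\operatorname{Re}(w^2)$, with $w=a_j\bar u$, gives
\begin{equation}\label{eq:Q}
 2Q_I(u)=\sum_{j\in I}|z_j|+\ip{z_I}{u^2}\qquad\text{for }|u|=1 .
\end{equation}
Hence the extreme values of $2Q_I$ on the unit circle are
$\sum_{j\in I}|z_j|\pm|z_I|$. The case $I=[m]$ gives the claim about tightness.

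Substitute $u=x-y$ and $v=x+y$, so that $\dist(x,y)=\min\{|u|,|v|\}$. For real
$s$ and $t$ we have $(|s|-|t|)^2=\min\{(s-t)^2,(s+t)^2\}$. Therefore
\begin{equation}\label{eq:uv}
 \|\Phi_{\A}(x)-\Phi_{\A}(y)\|_2^2
 =\min_{I\subset[m]}\big(Q_I(u)+Q_{I^c}(v)\big).
\end{equation}
By homogeneity, $U_{\A}^2$ and $L_{\A}^2$ are the supremum and the infimum of
\eqref{eq:uv} subject to $\min\{|u|,|v|\}=1$. The choices $I=[m]$ and
$I=\emptyset$ bound \eqref{eq:uv} by $(S+T)/2$, and this value is reached when
$u=v$ maximizes $Q_{[m]}$ on the unit circle. For the infimum we may take
$|u|=|v|=1$, because shortening $u$ or $v$ does not increase \eqref{eq:uv}.
Minimizing first over $u$ and $v$ gives
$2L_{\A}^2=\min_I(S-|z_I|-|z_{I^c}|)=S-D$.
\end{proof}

The right side of \eqref{eq:formula} is continuous in $\A\ne0$ and invariant
under scaling. By compactness, optimal frames exist for every $m$.

\subsection{Vanishing signed sums of roots of unity}
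Recall that $X^m+1$ is irreducible over $\mathbb Q$ when $m$ is a power of $2$,
and that $1+X+\dots+X^{m-1}$ is irreducible when $m$ is prime. Both facts follow
from Eisenstein's criterion after replacing $X$ by $X+1$.

\begin{lemma}\label{le:signs}
\begin{enumerate}
\item[\rm(i)] If $m=qn$ with $q\ge3$ odd, then \eqref{eq:signs} has a solution
 with $\eps_1=\dots=\eps_n$.
\item[\rm(ii)] If $m$ is a power of $2$, then \eqref{eq:signs} has no solution.
\item[\rm(iii)] If $m$ is an odd prime, then $(-1)^j\eps_j$ is independent of $j$
 for every solution of \eqref{eq:signs}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $\eps$ by
\[
 \sum_{j=1}^m\eps_jX^j=(X+X^2+\dots+X^n)(1-X^n+X^{2n}-\dots+X^{(q-1)n}).
\]
The last factor equals $(1+X^m)/(1+X^n)$, which vanishes at $\zeta$.

(ii) The minimal polynomial of $\zeta$ is $X^m+1$, so $\zeta$ is not a root of
$\sum_j\eps_jX^{j-1}$, which has degree $m-1$.

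(iii) The number $-\zeta\ne1$ is an $m$-th root of unity, so its minimal
polynomial is $1+X+\dots+X^{m-1}$. The polynomial $\sum_j(-1)^j\eps_jX^{j-1}$ has
the same degree and vanishes at $-\zeta$. Its coefficients are therefore equal.
\end{proof}

\section{Equality in the lower bound: Proof of Theorem \ref{th:min}}

Theorems \ref{th:min} and \ref{th:struct} both follow from the next statement,
which is proved in Section \ref{se:key}.

\begin{theorem}\label{th:key}
For every $m\ge3$ we have $\beta_{\A}\ge\gamma_m$. Equality holds if and only if,
after reordering the rows,
\begin{equation}\label{eq:shape}
 z_j=c\,\eps_j\zeta^j\qquad(j\in[m])
\end{equation}
for some $c\in\C\setminus\{0\}$ and some solution $\eps$ of \eqref{eq:signs}.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:min}]
The minimum of $\beta_{\A}$ is attained. By Theorem \ref{th:key}, it equals
$\gamma_m$ if \eqref{eq:signs} has a solution, and it exceeds $\gamma_m$
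otherwise. So (i) and (ii) follow from Lemma \ref{le:signs}. For (iii), note that
the squares of the rows of $\E_m$ are the $m$-th roots of unity.

\emph{Odd $m$.} Here $-\zeta=(\zeta^2)^{(m+1)/2}$ is a primitive $m$-th root of
unity. Thus $\E_m$ satisfies \eqref{eq:shape} with $c=1$ and $\eps_j=(-1)^j$, and
it is optimal. If $m$ is prime, Lemma \ref{le:signs}\,(iii) shows that every
optimal frame has $z_j=b^2(-\zeta)^j$ for some $b\ne0$, after reordering. Its
rows are then $b$ times those of $\E_m$, up to order and signs. If $m$ is
composite, Lemma \ref{le:signs}\,(i) gives an optimal frame with $z_2/z_1=\zeta$.
This frame is not a copy of $\E_m$, because in any such copy all quotients
$z_k/z_j$ are $m$-th roots of unity, whereas $\zeta^m=-1$.

\emph{Even $m$.} For $\E_m$ we have $S=m$ and $T=0$. A sum of $m/2$ consecutive
$m$-th roots of unity has length $1/\sin\frac\pi m$, so $D\ge2/\sin\frac\pi m$.
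Since $m/2<m-1$, formula \eqref{eq:formula} gives
\[
 \beta_{\E_m}^{-2}\le1-\frac1{\sigma_{m/2}}<1-\frac1{\sigma_{m-1}}
 =\beta_{\E_{m-1}}^{-2},
\]
where the last step is the odd case. Hence $\E_{m-1}$ with a zero row appended
has a smaller condition number than $\E_m$.
\end{proof}

\subsection{Proof of Theorem \ref{th:key}}\label{se:key}
The main step is the following lemma.

\begin{lemma}\label{le:abel}
Let $z_1,\dots,z_m\in\C$ be not all zero. Then $S\le\sigma_mR$. Equality holds if
and only if, after reordering, $z_j=\pm c\,\zeta^j$ for all $j$, with some
$c\ne0$ and some choice of signs.
\end{lemma}

\begin{proof}
The statement is unaffected by reordering the $z_j$ or changing their signs. So
we may write $z_k=|z_k|u_k$ with $u_k=e^{\ii\theta_k}$ and
$0\le\theta_1\le\dots\le\theta_m<\pi$, where a zero term is given any angle. Put
$\theta_{m+1}:=\theta_1+\pi$ and $u_{m+1}:=-u_1$, and consider the signed sums
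\[
 p_k:=z_1+\dots+z_k-z_{k+1}-\dots-z_m\qquad(0\le k\le m).
\]
They satisfy $|p_k|\le R$, $p_k-p_{k-1}=2z_k$ and $p_0=-p_m$. In particular
$\ip{p_0}{u_1}=\ip{p_m}{u_{m+1}}$, so summation by parts leaves no boundary term:
\begin{equation}\label{eq:abel}
\begin{aligned}
 2S&=\sum_{k=1}^m\ip{p_k-p_{k-1}}{u_k}=\sum_{k=1}^m\ip{p_k}{u_k-u_{k+1}}\\
 &\overset{(a)}{\le}2R\sum_{k=1}^m\sin\frac{\theta_{k+1}-\theta_k}{2}
 \overset{(b)}{\le}2R\,\sigma_m .
\end{aligned}
\end{equation}
Step $(a)$ is the Cauchy--Schwarz inequality. Step $(b)$ holds because the sine
is strictly concave on $[0,\pi/2]$ and the $m$ gaps $\theta_{k+1}-\theta_k$ add
up to $\pi$.

Suppose that $S=\sigma_mR$. Equality in $(b)$ makes every gap equal to $\pi/m$,
that is, $u_{k+1}=\zeta u_k$. Equality in $(a)$ then gives
\[
 p_k=R\,\frac{u_k-u_{k+1}}{|1-\zeta|}=b\,\zeta^k\qquad(1\le k\le m)
\]
for a constant $b\ne0$. Also $p_0=-p_m=b$. Hence
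$2z_k=p_k-p_{k-1}=b(1-\zeta^{-1})\zeta^k$ for every $k$, which is the required
form.

For the converse we may take $z_j=\zeta^j$. Let $w$ be a unit vector. The
half-plane $\ip{\cdot}{w}\ge0$ contains $m$ consecutive powers
$\zeta^{k+1},\dots,\zeta^{k+m}$, and these agree with $z_1,\dots,z_m$ up to order
and signs. So every signed sum $p$ satisfies
\[
 \ip pw\le\sum_{j=k+1}^{k+m}\ip{\zeta^j}{w}
 \le\Big|\sum_{j=k+1}^{k+m}\zeta^j\Big|=\frac2{|1-\zeta|}=\frac{S}{\sigma_m}.
\]
Thus $R\le S/\sigma_m$, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:key}]
Lemmas \ref{le:formula} and \ref{le:abel}, together with $R\le D\le S$, give
\[
 \beta_{\A}^{-2}=\frac{S-D}{S+T}\le\frac{S-D}{S}\le1-\frac RS
 \le1-\frac1{\sigma_m}=\gamma_m^{-2}.
\]
The last number is positive, so equality throughout forces $T=0$ and
$S=\sigma_mR$. These two conditions also suffice, because $T=0$ implies $D=R$. By
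Lemma \ref{le:abel}, the second condition says that $z_j=c\,\eps_j\zeta^j$ after
reordering, with $c\ne0$ and $\eps\in\{\pm1\}^m$. The first condition is then
\eqref{eq:signs}.
\end{proof}

\section{Description of the optimal frames: Proofs of Theorems \ref{th:struct}
and \ref{th:polygon}}

\subsection{Proof of Theorem \ref{th:struct}}
By Theorems \ref{th:min}\,(i) and \ref{th:key}, the optimal frames are those
given by \eqref{eq:shape}.

(i) Such a frame has $T=0$ and $|a_j|^2=|c|$ for all $j$.

(ii) We have $\nu_j^2=\zeta^j$ and $(\nu_j^\perp)^2=-\zeta^j$. So
$\mathcal A_\eps$ satisfies \eqref{eq:shape} with $c=1$.

(iii) Multiplying $c$ by a power of $\zeta$ only changes the order and the signs
in \eqref{eq:shape}, and the new signs still solve \eqref{eq:signs} because
$T=0$. So we may assume that $c=b^2$ with $-\frac\pi{2m}<\arg b\le0$. Then
$b\mathcal A_\eps$ lies in $\mathcal T$, and its vectors have the squares
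$z_1,\dots,z_m$. Squaring is injective on $\mathcal T$, so the given frame is
$b\mathcal A_\eps$. \qed

\medskip
This completes the proofs of both main results of \cite{XXZ}.

\subsection{Proof of Theorem \ref{th:polygon}}
\emph{Tightness.} Let $\A$ be optimal. Then $L_{\A}>0$, since $\E_3$ with zero
rows appended has a finite condition number. As in \cite[Lemma 2.3]{XXZ}, we
compare $\A$ with a tight frame. After a scaling and an orthogonal change of
coordinates, $\A=\B\Lambda$, where $\B$ has orthonormal columns and
$\Lambda=\operatorname{diag}(1,\mu)$ with $0<\mu\le1$. Then $U_{\A}=U_{\B}=1$,
and
\begin{equation}\label{eq:white}
 \|\Phi_{\B}(x)-\Phi_{\B}(y)\|_2\ge L_{\A}\dist(\Lambda^{-1}x,\Lambda^{-1}y)
 \ge L_{\A}\dist(x,y).
\end{equation}
So $\B$ is optimal too, and $L_{\B}=L_{\A}$. We must show that $\mu=1$.

Let $z_j$, $Q_I$, $S$, $D$ and $T$ now refer to $\B$. Then $T=0$ and
$D=2\max_I|z_I|<S$. Some $z_j$ is not real, since otherwise $D=S$. If all the
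longest sums $z_I$ were real, we could multiply the imaginary parts of
$z_1,\dots,z_m$ by a factor slightly larger than $1$. This would preserve $T$ and
$D$ and increase $S$, which by \eqref{eq:formula} contradicts the optimality of
$\B$. Hence some longest sum $z_I$ is not real.

Choose $u$ and $v$ with $v^2=-u^2=z_I/|z_I|$. They are unit vectors, and neither
is real. By \eqref{eq:Q}, $Q_I(u)+Q_{I^c}(v)=(S-D)/2=L_{\A}^2$. Apply
\eqref{eq:uv} and \eqref{eq:white} with $x-y=u$ and $x+y=v$. This gives
$\min\{|\Lambda^{-1}u|,|\Lambda^{-1}v|\}\le1$, which is possible only if $\mu=1$.

\emph{Polygons.} Let $\A$ be any tight frame, so that $\sum_jz_j=0$. Placed head
to tail in order of increasing argument, the nonzero $z_j$ trace the boundary of
a convex polygon $P$ with at most $m$ vertices and perimeter $S$. We allow $P$ to
be a segment, traced twice. Every convex polygon with at most $m$ vertices arises
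in this way. For a unit vector $w$, the function $\ip{\cdot}{w}$ rises once and
falls once along the boundary. So the width of $P$ in direction $w$ is
$\sum_j\max\{\ip{z_j}{w},0\}=\max_I\ip{z_I}{w}$. The diameter is the greatest
width, hence $\diam(P)=\max_I|z_I|=D/2$, and \eqref{eq:formula} becomes
\[
 \beta_{\A}^{-2}=1-2r(P).
\]
Optimal frames exist and are tight. They therefore correspond to the minimizers
of $r$ among convex polygons with at most $m$ vertices.

It remains to check that such a minimizer has exactly $m$ vertices, for then it
is strictly convex and its edge vectors are the $z_j$. By the parallelogram law,
the midpoint of a side of $P$ is at distance less than $\diam(P)$ from every
point of $P$. Pushing this midpoint slightly outwards adds one vertex, preserves
convexity and the diameter, and increases the perimeter. So a polygon with fewer
than $m$ vertices is not a minimizer. \qed

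\section{Discussion and Future Work}

In the argument above, the isodiametric results come out as consequences. By
Theorems \ref{th:polygon} and \ref{th:key}, every convex $m$-gon satisfies
$\perim(P)\le2\sigma_m\diam(P)$, with equality exactly when its edge vectors are
$c\,\eps_j\zeta^j$ for some $c\ne0$ and some solution $\eps$ of \eqref{eq:signs}.
This recovers Reinhardt's bound \cite{Rei} and the description of the optimal
polygons in \cite[Theorem 4.1]{XXZ}.

Two questions are not settled here. The first is the value of the minimum when
$m$ is a power of $2$. By Theorem \ref{th:polygon}, this is equivalent to
Reinhardt's problem for the same $m$, for which Guo and Luo \cite{GL} give
computer-assisted solutions at $m=16$, $32$ and $64$. The second is whether
optimal frames are tight in dimensions greater than two.

\begin{thebibliography}{99}

\bibitem{AAFG}
W.~Alharbi, S.~Alshabhi, D.~Freeman and D.~Ghoreishi,
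\emph{Locality and stability for phase retrieval}, arXiv:2210.03886.

\bibitem{AG}
G.~Ambrus and F.~Grundbacher,
\emph{Large signed sums and the polarization constant of convex bodies},
arXiv:2502.13752.

\bibitem{AN}
G.~Ambrus and S.~Nietert,
\emph{Polarization, sign sequences and isotropic vector systems},
Pacific J. Math. \textbf{303} (2019), 385--399.

\bibitem{BW}
R.~Balan and Y.~Wang,
\emph{Invertibility and robustness of phaseless reconstruction},
Appl. Comput. Harmon. Anal. \textbf{38} (2015), 469--488.

\bibitem{BCMN}
A.~S. Bandeira, J.~Cahill, D.~G. Mixon and A.~A. Nelson,
\emph{Saving phase: injectivity and stability for phase retrieval},
Appl. Comput. Harmon. Anal. \textbf{37} (2014), 106--125.

\bibitem{Cha}
G.~D. Chakerian, \emph{On some geometric inequalities},
Proc. Amer. Math. Soc. \textbf{15} (1964), 886--888.

\bibitem{GL}
J.~Guo and Y.~Luo,
\emph{Reinhardt's maximum-perimeter polygon problem for $n=16$, $32$, and $64$},
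arXiv:2608.08001.

\bibitem{HKLW}
D.~Han, K.~Kornelson, D.~Larson and E.~Weber,
\emph{Frames for Undergraduates}, Amer. Math. Soc., Providence, RI, 2007.

\bibitem{Mos}
M.~J. Mossinghoff,
\emph{Enumerating isodiametric and isoperimetric polygons},
J. Combin. Theory Ser. A \textbf{118} (2011), 1801--1815.

\bibitem{MP}
B.~Mulansky and A.~Potschka,
\emph{A zonogon approach for computing small polygons of maximum perimeter},
arXiv:2404.01841.

\bibitem{Rei}
K.~Reinhardt, \emph{Extremale Polygone gegebenen Durchmessers},
Jahresber. Deutsch. Math.-Verein. \textbf{31} (1922), 251--270.

\bibitem{XXX}
Y.~Xia, Zhiqiang Xu and Zili Xu,
\emph{Stability in phase retrieval: characterizing condition numbers and the
optimal vector set}, Math. Comp. \textbf{94} (2025), 2931--2960.

\bibitem{XXZ}
Zhiqiang Xu, Zili Xu and X.~Zhang,
\emph{Optimal frames for phase retrieval from edge vectors of optimal polygons},
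arXiv:2510.04099.

\end{thebibliography}

\end{document}
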